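\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Anm}{\mathcal{A}(n,m)}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\title{The chromatic number of random anticommutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Commuting Pauli operators can be measured together, so the number of measurement settings needed for a set of Pauli operators is the chromatic number of its anticommutation graph. In 2019, Jena, Genin and Mosca asked how large this number is for a random set. They conjectured that Clifford measurements improve on single-qubit measurements by a factor linear in the number of qubits. We determine the chromatic number asymptotically for $n$ random operators on $m$ qubits, except when $n=\Theta(m^22^m)$, where we find its order. This shows exactly when the conjecture holds. For $n\le 2^{(1-\eps)m}$ we locate the average size of a class in an optimal colouring up to an additive $o(1)$. One of our arguments also gives a short proof of the Frankl--R\"odl--Pippenger theorem which needs no bound on the size of the edges.
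\end{abstract}

\section{Introduction and results}

A \emph{Pauli string} on $m$ qubits is an element of $\{I,X,Y,Z\}^{\otimes m}$ other than the identity. Any two Pauli strings commute or anticommute, and the \emph{anticommutation graph} of a set of strings joins the pairs which anticommute. An independent set of this graph can be diagonalised by one Clifford circuit. The chromatic number $\chi$ is therefore the least number of such circuits needed to measure the whole set, a basic cost in variational quantum algorithms.

We write $G\sim\Anm$ for the anticommutation graph of a uniformly random set of $n$ Pauli strings. Throughout, $n\to\infty$ and $m=m(n)$ is arbitrary subject to $n\le 4^m-1$. An event holds \emph{with high probability} (whp) if its probability tends to $1$, and $\log$ has base $2$.

The two ends of the range are well understood. If $m$ is sufficiently large in terms of $n$, then $\Anm$ is close in total variation to the binomial random graph $\mathcal G(n,1/2)$. Bollob\'as \cite{Bol} showed that the chromatic number of this graph is whp $(1+o(1))n/(2\log n)$. A lower bound of Panagiotou and Steger \cite{PS} and an upper bound of Heckel \cite{Hec} sharpen this to
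\begin{equation}\label{gnp}
\frac{n}{2\log n-2\log\log n-2+o(1)}.
\end{equation}
At the other end, the set of all $4^m-1$ strings splits into $2^m+1$ commuting classes \cite{BBRV}, and this is optimal.

The range in between was considered by Jena, Genin and Mosca \cite{JGM}, who asked how many classes a random set requires. Using $\mathcal G(n,1/2)$ as a heuristic guide, they conjectured that allowing all Clifford circuits, rather than only single-qubit ones, reduces the number of classes by a factor linear in $m$. As Zhao et al.\ \cite{Zhao} point out, however, $\Anm$ is not a binomial random graph. Its edges are determined by at most $2mn$ random bits, so arguments which expose the edges independently do not apply. We know of no earlier asymptotic result in this range.

To state our results, let
\[
\varphi(x)=\begin{cases}x(x-1)/2 & \text{if } 1\le x\le m,\\ mx-m(m+1)/2&\text{if } x\ge m,\end{cases}
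\]
and let $\gamma=\gamma(n,m)$ be the unique solution greater than $1$ of
\begin{equation}\label{defgamma}
\varphi(\gamma)=(\gamma-1)\log(n/\gamma).
\end{equation}

\begin{theorem}\label{main}
Fix $\eps>0$, suppose that $n\le 2^{(1-\eps)m}$, and let $G\sim\Anm$. Then whp,
\[
\chi(G)=\frac{n}{\gamma+o(1)}.
\]
\end{theorem}

If $n\le m2^{m/2}$, then $\gamma=2\log(n/\gamma)$. So \eqref{gnp} is a special case of Theorem~\ref{main}, and it remains valid with only about $2\log n$ qubits. For larger $n$ the binomial prediction fails, and
\[
\gamma=1+\frac{m(m-1)}{2(m-\log n+\log\gamma)}.
\]
The next result covers all $n$, with less precision.

\begin{theorem}\label{allranges}
Let $G\sim\Anm$. Then whp,
\[
\chi(G)=(1+o(1))\cdot\begin{cases}
\dfrac{n}{2\log n}&\text{if } n\le m2^{m/2},\\[3mm]
\dfrac{2n}{m^2}\log\dfrac{m^22^m}{n}&\text{if } m2^{m/2}\le n=o(m^22^m),\\[3mm]
2^m&\text{if } n/(m^22^m)\to\infty.
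\end{cases}
\]
If $n=\Theta(m^22^m)$, then whp $\chi(G)=\Theta(2^m)$.
\end{theorem}

Single-qubit circuits can measure a class precisely when some \emph{setting} in $\{X,Y,Z\}^{\otimes m}$ agrees with every string of the class in all its non-identity positions. Let $\chi_{\rm loc}$ be the least number of such classes needed for our random set. We can now decide the conjecture of \cite{JGM}.

\begin{corollary}\label{gain}
Whp, the ratio $\chi_{\rm loc}/\chi(G)$ satisfies the following.
\begin{enumerate}[a)]
\item If $\eps m\le\log n\le(1-\eps)m$ for a fixed $\eps>0$, it is $\Theta(m)$, as conjectured.
\item If $\log n=o(m)$, it is $\Theta(\log n)=o(m)$.
\item If $\log n\ge(1-o(1))m$, it grows faster than $m$.
\end{enumerate}
\end{corollary}

Our argument for large $n$ is not specific to Pauli strings. The theorem of Frankl and R\"odl \cite{FR} and Pippenger (see \cite{PSp}) gives a nearly perfect matching in any nearly regular hypergraph with small codegrees and edges of bounded size. We obtain the following version, in which the edge size is unrestricted.

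\begin{theorem}\label{matching}
Let $H$ be an $r$-uniform hypergraph with maximum degree at most $D$ and average degree at least $(1-\delta)D$. For $2\le j\le r$, suppose that any $j$ vertices lie in at most $D_j$ edges, and that
\[
\beta_j:=\left(\binom rj\frac{D_j}{D}\right)^{1/(j-1)}\le1.
\]
Then $H$ has a matching which misses at most a proportion
\[
\delta+O\Big(\sqrt{\beta_2}+\beta_3\log(2/\beta_3)+\max_{j\ge4}\beta_j\Big)
\]
of the vertices. The implicit constant is absolute, and terms with $j>r$ are omitted.
\end{theorem}

For bounded $r$, Gould and Kelly \cite{GK} proved this bound up to a subpolynomial factor, extending work of Alon, Kim and Spencer \cite{AKS} and Vu \cite{Vu}. Theorem~\ref{matching} removes that factor, apart from one logarithm in the term $\beta_3$. (When only $D_2$ is controlled, a better exponent is known for bounded $r\ge4$ \cite{KKMO}.) Alon, Bollob\'as, Kim and Vu \cite{ABKV} allowed $r$ to grow up to a constant times $\log(D/D_2)$. In Theorem~\ref{matching}, if $D_j\le\theta^{j-1}D$ for all $j$, then $r=o(\theta^{-1/2})$ is enough.

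\section{Outline}\label{outline}

Let $q=2^m$. We identify the Pauli strings with the set $V^*$ of nonzero vectors of $V=\F_2^{2m}$, so that commuting means being orthogonal under the standard symplectic form. A maximal subspace of pairwise orthogonal vectors has dimension $m$ and is called a \emph{Lagrangian}. A set of strings is independent if and only if it lies in a Lagrangian.

It is often easier to draw $X_1,\dots,X_n$ independently and uniformly from $V^*$. Call the resulting graph on $[n]$ the \emph{independent model} $G^\circ$. Repeated vectors do not affect the chromatic number, so we can couple the models with $\chi(G^\circ)\le\chi(G)$. If $n=o(q)$, then whp there are no repetitions and the two graphs agree.

\subsubsection*{The first moment method and the lower bound}

The probability that $j$ random vectors are pairwise orthogonal is $O(2^{-\varphi(j)})$. Equation \eqref{defgamma} describes the average class size at which the expected number of colourings becomes small. In Section~\ref{lower} we use this as in \cite{PS} to get one lower bound for all $n$ and $m$.

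\subsubsection*{The second moment method and the upper bound}

For Theorem~\ref{main}, fix $\eta\in(0,1/2)$ and let
\[
n_0=\left\lceil \frac{n}{\log^3n}\right\rceil,\qquad k=\left\lceil\frac{n-n_0}{\gamma-\eta}\right\rceil .
\]
Choose integers $r_1,\dots,r_k$ with sum $n-n_0$ which differ by at most $1$.

We define a \emph{planted model} as follows. Take a uniformly random sequence $\pi=(A_1,\dots,A_k)$ of disjoint subsets of $[n]$ with $|A_i|=r_i$, and independent uniformly random Lagrangians $\mathbf L=(L_1,\dots,L_k)$. Given these, the $X_v$ are independent. If $v\in A_i$, then $X_v$ is uniform in $L_i\setminus\{0\}$, and otherwise it is uniform in $V^*$. The density of this law with respect to the independent model is
\[
Z=\E_{\pi',\mathbf L'}\prod_{i=1}^k\prod_{v\in A_i'}(q+1)\mathbf 1\{X_v\in L_i'\},
\]
where $(\pi',\mathbf L')$ is a fresh copy of $(\pi,\mathbf L)$. If $Z>0$, then $\chi(G^\circ)\le k+n_0$.

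Let $R$ be the expectation of $Z$ in the planted model, given $(\pi,\mathbf L)$. The mean of $R$ is the second moment of $Z$. This mean can be very large, because of rare choices in which the $L_i$ nearly coincide. We therefore bound $R$ only for typical $\mathbf L$.

\begin{proposition}\label{second}
Suppose that $n\le2^{(1-\eps)m}$. There is $c=c(\eps,\eta)>0$ such that, for large $n$, we have $R\le\exp(n^{1-c})$ with probability at least $1/2$.
\end{proposition}

This implies the upper bound in Theorem~\ref{main}. By Jensen's inequality,
\[
\Pb\big(\chi(G^\circ)\le k+n_0\big)\ge\Pb(Z>0)=\E_{\rm planted}[1/Z]\ge\E[1/R]\ge\tfrac12\exp(-n^{1-c}).
\]
Changing one $X_v$ changes $\chi(G^\circ)$ by at most $1$. The bounded differences inequality \cite{McD} therefore gives
\[
\Pb\big(|\chi(G^\circ)-\E\chi(G^\circ)|\ge n/\log^3n\big)\le2\exp(-2n/\log^6n).
\]
Comparing the two estimates shows that $\E\chi(G^\circ)\le k+n_0+n/\log^3n$. Since $\gamma=\Theta(\log n)$, whp
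\[
\chi(G^\circ)\le k+n_0+\frac{2n}{\log^3n}\le\frac{n}{\gamma-2\eta}.
\]
As $\eta$ is arbitrary, the upper bound follows.

Proposition~\ref{second} is proved in Section~\ref{secondmoment}. When $n$ is close to $q$ or larger, that proof breaks down. In Section~\ref{large} we instead add one class at a time, which gives Theorems~\ref{allranges} and~\ref{matching}.

\subsection*{Remark}

Amplifying a small probability by concentration is due to Frieze \cite{Fri}. Heckel \cite{Hec} combined it with the second moment of balanced colourings, treating nearly identical classes separately from the others, and we use both of these techniques. For comparisons of planted and unplanted models see \cite{ACO,Hec2}. Counts of orthogonal sets similar to (B) below appear in \cite{CF}. The main difficulty here is that the interaction of two colourings depends on more than the sizes of their intersections.

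\section{Preliminaries and notation}

We assume throughout that $n$ is sufficiently large, and write $(n)_u=n(n-1)\cdots(n-u+1)$. The letters $L,L',L''$ denote independent uniformly random Lagrangians. Let
\[
y(L,L')=\frac{q+1}{q-1}\big(|L\cap L'|-1\big)-1 .
\]
Thus $1+y(L,L')$ is the mean of $(q+1)\mathbf 1\{X\in L'\}$ for $X$ uniform in $L\setminus\{0\}$.

The function $\varphi$ is convex. We write $\varphi'$ for its right derivative and set
\begin{equation}\label{defsigma}
\sigma=\varphi'(\gamma)-\log(n/\gamma)=\begin{cases}(\gamma-1)/2&\text{if }\gamma<m,\\[1mm] \dfrac{m(m-1)}{2(\gamma-1)}&\text{if }\gamma\ge m.\end{cases}
\end{equation}
In both cases $0<\sigma\le\gamma/2$.

\subsection{List of key facts and relations}

Fact (A) is standard; see \cite[Section 9.4]{BCN}. The others are proved in the appendix.

\begin{enumerate}[(A)]
\item There are $N_m=\prod_{i=1}^m(2^i+1)$ Lagrangians, and a $d$-dimensional subspace of pairwise orthogonal vectors lies in exactly $N_{m-d}$ of them.

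\item The vectors $X_1,\dots,X_j$ of the independent model are pairwise orthogonal with probability at most $3\cdot2^{-\varphi(j)}$.

\item There is an absolute constant $C\ge1$ such that $\E_L|L\cap L'|^j\le C2^{\varphi(j)}$ for every fixed $L'$ and every integer $j\ge1$.

\item We have $|y(L,L')|\le|L\cap L'|$ and $\E_L\,y(L,L')=0$. Moreover,
\[
\E_L\,y(L,L')y(L,L'')=\frac{2q}{q^2+q-2}\,y(L',L'').
\]

\item For $x\ge1$ we have $\varphi(x)\ge(x-1)\log(n/\gamma)+(x-\gamma)\sigma$. The two sides differ by $O(1)$ if $|x-\gamma|\le2$.

\item The quantities $\gamma$, $n/\gamma$ and $\sigma\gamma$ tend to infinity. In each of the three cases of Theorem~\ref{allranges}, $n/\gamma$ is asymptotic to the stated expression. If $n=\Theta(m^2q)$, then $n/\gamma=\Theta(q)$.

\item Suppose that $n\le2^{(1-\eps)m}$. Then $q\ge n^{1+\eps}$, both $\gamma$ and $\sigma$ are $\Theta(\log n)$, and there is $c_0=c_0(\eps)>0$ such that
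\begin{align*}
\varphi(x)&\le(x-1)\log n&&\text{for }1\le x\le\gamma+1,\tag{G1}\\
\varphi(x)&\le(1-c_0)(x-1)\log n&&\text{for }1\le x\le\gamma+1-\sigma/2,\tag{G2}\\
\varphi'(x)&\ge\log n+\sigma/3&&\text{for }x\ge\gamma-1-\sigma/2.\tag{G3}
\end{align*}
\end{enumerate}

\section{Proof of the lower bounds}\label{lower}

Let $l=\lfloor n/(\gamma+4/\sigma)\rfloor$ and $x=n/l$. By (F), $l\to\infty$. If $\chi(G^\circ)\le l$, then $[n]$ has a partition into exactly $l$ nonempty independent sets. There are at most $l^n/l!\le \mathrm e^l\,l^{\,l(x-1)}$ partitions into $l$ nonempty sets. By (B) and the convexity of $\varphi$, each is a proper colouring with probability at most $3^l2^{-l\varphi(x)}$.

Since $l\le n/\gamma$, fact (E) bounds the expected number of such colourings by
\[
\big(3\mathrm e\cdot2^{-(x-\gamma)\sigma}\big)^l\le(3\mathrm e/16)^l=o(1).
\]
Hence whp,
\begin{equation}\label{lowerbound}
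\chi(G)\ge\frac{n}{\gamma+4/\sigma}.
\end{equation}
In the range of Theorem~\ref{main} we have $4/\sigma=o(1)$, and in general $4/\sigma=o(\gamma)$. Together with (F), this proves the lower bounds in Theorems~\ref{main} and~\ref{allranges}. \qed

\subsubsection*{Proof of Corollary \ref{gain}, given Theorem \ref{allranges}}

First suppose that $n\le2^{1.1m}$. Call a string \emph{heavy} if it has at least $0.74m$ non-identity positions. Whp, $(1-o(1))n$ of our strings are heavy. A given setting can measure at most $\sum_{w\ge0.74m}\binom mw\le2^{0.83m}$ heavy strings. So the probability that some setting measures $30$ of our heavy strings is at most
\[
3^m\left(\frac{n2^{0.83m}}{4^m-1}\right)^{30}=o(1).
\]
Thus whp $\chi_{\rm loc}=\Theta(n)$, and all three statements follow from Theorem~\ref{allranges}. If $n>2^{1.1m}$, then by monotonicity whp $\chi_{\rm loc}=\Omega(2^{1.1m})$, while $\chi(G)\le2^m+1$. \qed

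\section{Bounding the second moment}\label{secondmoment}

In this section we prove Proposition~\ref{second}. Implicit constants may depend on $\eps$ and $\eta$. By symmetry we may fix $\pi$, and we let $A=\bigcup_iA_i$. Put
\[
\bar r=\frac{n-n_0}{k},\qquad s=\lfloor\bar r\rfloor+1.
\]
Then $\gamma-\eta-o(1)\le\bar r\le\gamma-\eta$. Consequently $|s-\gamma|\le1$, and every $r_i$ equals $s-1$ or $s$.

\subsection{Expansion}

For $v\in A_i$ write $L(v)=L_i$. For $J\subseteq A$ let
\[
w_J=\E_{L'}\prod_{v\in J}y(L(v),L').
\]
By (D), $w_J=0$ if $|J|=1$. Averaging $Z$ over the $X_v$ and multiplying out gives
\begin{equation}\label{expansion}
R=\E_{\pi'}\prod_{i=1}^k\E_{L'}\prod_{v\in A_i'\cap A}\big(1+y(L(v),L')\big)=\sum_{\cJ}P(\cJ)\prod_{J\in\cJ}w_J.
\end{equation}
Here $\cJ$ runs over the families of disjoint subsets of $A$ with sizes between $2$ and $s$, and $P(\cJ)$ is the probability that the members of $\cJ$ are contained in distinct classes of $\pi'$. Each member can be assigned a class in at most $k$ ways, so
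\begin{equation}\label{placement}
P(\cJ)\le\frac1{(n)_u}\prod_{J\in\cJ}k\,(s)_{|J|},\qquad\text{where } u=\sum_{J\in\cJ}|J|.
\end{equation}

The nonempty sets $J\cap A_i$ are the \emph{blocks} of $J$. A block is \emph{large} if it has at least $s-\sigma/2$ elements, and \emph{small} otherwise. Note that $s-\sigma/2>s/2$. We call $J$ \emph{scattered} if all its blocks are small. Otherwise $J$ has exactly one large block $M_J\subseteq A_i$. We then call $J$ a \emph{near copy} of $A_i$ and put $d_J=r_i-|M_J|$. A family $\cJ$ contains at most one near copy of each $A_i$.

Let $I$ be the set of indices $i$ for which $\cJ$ contains a near copy of $A_i$. Put $u_I=\sum_{i\in I}r_i$ and $u_0=\sum|M_J|=u_I-\sum d_J$, where the last two sums run over the near copies in $\cJ$. Since $u\le n-n_0$, every factor of $(n)_u$ exceeds $n_0$. Hence
\[
(n)_u\ge(n)_{u_0}\,n_0^{u-u_0}\ge(n)_{u_I}\,n^{-\sum d_J}\,n_0^{u-u_0}.
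\]
Define
\[
S=\sum_{J\text{ scattered}}k\,(s/n_0)^{|J|}|w_J|,\qquad
W_i=\sum_{J\text{ near copy of }A_i}k\,s!\,n^{d_J}n_0^{-|J\setminus M_J|}|w_J|,
\]
where always $2\le|J|\le s$. We insert these estimates into \eqref{expansion} and \eqref{placement}, and drop the remaining disjointness conditions. This gives
\begin{equation}\label{split}
R\le \mathrm e^{S}\sum_{I\subseteq[k]}\frac{\prod_{i\in I}W_i}{(n)_{u_I}}.
\end{equation}

To estimate $S$ and the $W_i$, let
\[
K(J)=\prod_{B\text{ block of }J}C2^{\varphi(|B|)}.
\]
The $L_i$ are independent, so (C) and (D) give
\begin{equation}\label{crude}
\E|w_J|\le K(J).
\end{equation}
We say that $J$ has \emph{type} $(a,b)$ if it has $a$ blocks of size $1$ and $b$ further elements. Let $\omega=Cs^2\log^3n$.

\begin{lemma}\label{blocks}
There is $c_1>0$ such that for all $a,b\ge0$, the sum of $(s/n_0)^{|J|}K(J)$ over the sets $J\subseteq A$ of type $(a,b)$ with no large block is at most $\omega^an^{-c_1b}$.
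\end{lemma}

\begin{proof}
A block of size $j$ can be chosen in at most $k\binom sj\le ns^j$ ways. By (G2), the total weight of the small blocks of size $j$ is at most
\[
ns^j(s/n_0)^jC2^{\varphi(j)}\le\omega^jn^{-c_0(j-1)}.
\]
This equals $\omega$ for $j=1$, and is at most $(\omega n^{-c_0/2})^j$ for $j\ge2$. There are at most $2^b$ ways to write $b$ as an ordered sum of block sizes. As $\omega=n^{o(1)}$, we may take $c_1=c_0/3$.
\end{proof}

\subsection{Scattered sets}

\begin{lemma}\label{scattered}
There is $c_2>0$ such that $\E S\le n^{1-c_2}$.
\end{lemma}

\begin{proof}
There are $O(\log^2n)$ types. It therefore suffices to show that each type $(a,b)$ with $2\le a+b\le s$ contributes at most $n^{1-\Omega(1)}$.

\medskip\noindent\textbf{Case 1:} $b\ge a/\sqrt{\log n}$.

Then $b\ge1$ and $\omega^a=n^{o(b)}$. By \eqref{crude} and Lemma~\ref{blocks}, the contribution is at most $kn^{-c_1b+o(b)}\le n^{1-c_1/2}$.

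\medskip\noindent\textbf{Case 2:} $b<a/\sqrt{\log n}$.

Here $a\ge1$, and we use cancellation in the blocks of size $1$. We have
\[
\E w_J^2=\E_{L',L''}\prod_{B\text{ block of }J}\E_L\big[y(L,L')^{|B|}y(L,L'')^{|B|}\big].
\]
By (D), a block of size $1$ gives a factor of modulus at most $2|L'\cap L''|/q$. By the Cauchy--Schwarz inequality and (C), a block of size $j\ge2$ gives a factor of modulus at most $C2^{\varphi(2j)}\le C2^{2j^2}$. Using (C) again, followed by (G1) and $q\ge n^{1+\eps}$, we obtain
\[
\E w_J^2\le C^{b+1}2^{2b^2}(2/q)^a2^{\varphi(a)}\le C^{b+1}2^{2b^2}(2n^{-\eps})^a.
\]
Now $b^2\le as/\log n=O(a)$, so $\E|w_J|\le n^{-\eps a/2+o(a)}$. There are at most $n^{a+b}$ sets of this type, and $(sn/n_0)^{a+b}=n^{o(a)}$. The contribution is therefore at most $kn^{-\eps a/2+o(a)}\le n^{1-\eps/3}$.
\end{proof}

\subsection{Near copies}

\begin{lemma}\label{copies}
Uniformly in $i$, we have $\E W_i\le\overline W_i$, where
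\[
\overline W_i=n^{o(1)}(n/\mathrm e)^{r_i}2^{(r_i-\gamma)\sigma}.
\]
\end{lemma}

\begin{proof}
Consider the near copies $J$ of $A_i$ with $d_J=d$. There are at most $s^d$ choices for $M_J$, and by (G3),
\[
n^d2^{\varphi(r_i-d)}\le2^{\varphi(r_i)-d\sigma/3}.
\]
The set $J'=J\setminus M_J$ has no large block, and $|J'|\le s-(r_i-d)\le d+1$. By Lemma~\ref{blocks}, the sum of $n_0^{-|J'|}K(J')$ over all such sets is $O(\omega^{d+1})$. Hence by \eqref{crude},
\[
\E W_i\le O(\omega)\,k\,s!\,2^{\varphi(r_i)}\sum_{d\ge0}\big(s\omega2^{-\sigma/3}\big)^d\le n^{1+o(1)}s!\,2^{\varphi(r_i)}.
\]
Stirling's formula gives $s!=n^{o(1)}(\gamma/\mathrm e)^{r_i}$. Fact (E) gives $2^{\varphi(r_i)}=O\big((n/\gamma)^{r_i-1}2^{(r_i-\gamma)\sigma}\big)$. The lemma follows.
\end{proof}

\begin{lemma}\label{partial}
There is $c_3>0$ such that for every $I\subseteq[k]$,
\[
\frac{\prod_{i\in I}\overline W_i}{(n)_{u_I}}\le n^{-c_3|I|}.
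\]
\end{lemma}

\begin{proof}
Write $t=|I|$, $\rho=t/k$ and $u=u_I$. Since $\ln(n)_u\ge\int_{n-u}^n\ln x\,dx$,
\[
\frac{(n/\mathrm e)^u}{(n)_u}\le\Big(1-\frac un\Big)^{n-u}\le\exp\big(-u(1-u/n)\big)\le\exp\big(-t\gamma(1-\rho)+o(t\gamma)\big).
\]
In the last step we used $u\ge t(\gamma-2)$ and $u/n\le\rho+o(1)$.

The $r_i$ differ by at most $1$, so their average over $I$ exceeds $\bar r$ by at most $1-\rho$. Therefore
\[
\sum_{i\in I}(r_i-\gamma)\le t(1-\rho-\eta).
\]
As $\sigma\le\gamma/2$, we have $2^{\sigma(1-\rho)}\le\mathrm e^{\gamma(1-\rho)}$. The quantity in the lemma is thus at most $(n^{o(1)}2^{-\eta\sigma})^t$, and $\sigma=\Theta(\log n)$ by (G).
\end{proof}

We can now finish the proof. By Markov's inequality and Lemmas~\ref{scattered} and~\ref{copies}, with probability at least $1/2$ we have both
\[
S\le4n^{1-c_2}\qquad\text{and}\qquad\sum_{i=1}^kW_i/\overline W_i\le4k.
\]
On this event, the arithmetic--geometric mean inequality gives $\prod_{i\in I}W_i/\overline W_i\le(4k/t)^t$ whenever $|I|=t\ge1$. There are at most $(\mathrm ek/t)^t$ such sets $I$. Let $x=4kn^{-c_3/2}$. By Lemma~\ref{partial}, the sum in \eqref{split} is at most
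\[
1+\sum_{t\ge1}\left(\frac{4\mathrm ek^2}{t^2n^{c_3}}\right)^t\le\sum_{t\ge0}\left(\frac{x^t}{t!}\right)^2\le\mathrm e^{2x}.
\]
Hence $R\le\exp(4n^{1-c_2}+8n^{1-c_3/2})$. This proves Proposition~\ref{second}, and with it Theorem~\ref{main}. \qed

\section{Adding one class at a time}\label{large}

Let $\Omega$ be a finite set. Let $g$ be a real function on its subsets which increases by $0$ or $1$ whenever an element is added. For $0<p\le1/2$, let $U=U_p$ contain each element independently with probability $p$, and put
\[
\Phi(p)=\E g(U),\qquad I_v=\E\big[g(U\cup\{v\})-g(U\setminus\{v\})\big].
\]
Differentiating gives the Margulis--Russo formula $\Phi'(p)=\sum_vI_v$. Given nonnegative weights $f(F)$ on the subsets $F\subseteq\Omega$, let
\[
|f|=\sum_Ff(F),\qquad d(T)=\sum_{F\supseteq T}f(F),\qquad Q(p)=\sum_{|T|\ge2}p^{1-|T|}d(T)^2.
\]
The next lemma says that if $Q$ is small, then on average adding a whole set has the same effect as adding its elements separately.

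\begin{lemma}\label{oneclass}
We have $\operatorname{Var}g(U)\le p\,\Phi'(p)$, and
\[
\Big|\sum_Ff(F)\,\E\big[g(U\cup F)-g(U\setminus F)\big]-\sum_vd(\{v\})I_v\Big|\le\sqrt{2\Phi'(p)Q(p)}.
\]
\end{lemma}

\begin{proof}
We use the $p$-biased Fourier expansion \cite[Chapter 8]{OD}. Let $\tau=\sqrt{p(1-p)}$ and write
\[
g(U)=\sum_T\hat g(T)\prod_{v\in T}\frac{\mathbf 1\{v\in U\}-p}{\tau}.
\]
The products are orthonormal. The increment of $g$ at $v$ has mean $I_v=\hat g(\{v\})/\tau$ and mean square $\tau^{-2}\sum_{T\ni v}\hat g(T)^2$. The increment is $0$ or $1$, so these two numbers are equal. Summing over $v$ gives
\begin{equation}\label{influence}
\sum_T|T|\,\hat g(T)^2=\tau^2\Phi'(p)\le p\,\Phi'(p),
\end{equation}
which implies the variance bound.

Fixing the coordinates in $F$ and averaging over the others gives
\[
\E\big[g(U\cup F)-g(U\setminus F)\big]=\sum_{\emptyset\ne T\subseteq F}\hat g(T)\,\frac{(1-p)^{|T|}-(-p)^{|T|}}{\tau^{|T|}}.
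\]
The terms with $|T|=1$ add up to $\sum_{v\in F}I_v$. In the other terms the fraction has modulus at most $2p^{-|T|/2}$, because $p\le1/2$. The expression in the lemma is therefore at most
\[
2\sum_{|T|\ge2}|\hat g(T)|\,p^{-|T|/2}d(T).
\]
By \eqref{influence}, $\sum_{|T|\ge2}\hat g(T)^2\le p\Phi'(p)/2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{allranges}}

The bound $\chi(G)\le q+1$ always holds \cite{BBRV}, and Theorem~\ref{main} covers $n\le2^{0.9m}$. By passing to subsequences, we may therefore assume that $2^{0.9m}\le n=o(m^2q)$. Fix $\eta\in(0,1/2)$.

Take $\Omega=V^*$, and let $g(U)$ be the chromatic number of the anticommutation graph of $U$. Consider a value of $p$ for which $n':=p|\Omega|$ lies in $[n/m^4,n]$. Then $n'\ge2^{0.8m}$. Put
\[
\lambda=\log(m^2q/n'),\qquad r=\left\lfloor\frac{(1-\eta)m^2}{2\lambda}\right\rfloor.
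\]
Uniformly in $n'$, we have $\lambda\to\infty$ and $m\le r=o(m^2)$.

Let $\mathbf F$ be a uniformly random $r$-subset of $L\setminus\{0\}$, and set $f(F)=\Pb(\mathbf F=F)\,|\Omega|/r$. By (A), each vector is equally likely to lie in $\mathbf F$. So $d(\{v\})=1$ for all $v$, and $|f|=|\Omega|/r$. Since $\mathbf F$ is an independent set, $g(U\cup\mathbf F)\le g(U\setminus\mathbf F)+1$. Lemma~\ref{oneclass} now gives
\begin{equation}\label{derivative}
\Phi'(p)\le|f|+\sqrt{2\Phi'(p)Q(p)}.
\end{equation}

We claim that $Q(p)=o(|f|)$. Let $\mathbf F'\subseteq L'$ be an independent copy of $\mathbf F$. Given $L$ and $L'$, a random $j$-subset of $\mathbf F$ lies in $L'$ with probability at most $(|L\cap L'|/q)^j$. If it does, then it lies in $\mathbf F'$ with probability at most $(r/(q-1))^j$. Using (C) and $pq(q-1)\ge n'/2$, we get
\[
\frac{Q(p)}{|f|}=|f|\sum_{j=2}^rp^{1-j}\,\E\binom{|\mathbf F\cap\mathbf F'|}{j}\le C\sum_{j=2}^rT_j,
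\qquad T_j=n'\binom rj2^{\varphi(j)}\Big(\frac{2r}{n'}\Big)^j.
\]
For $j\le m$ we have $T_j\le n'(m^42^{(j-1)/2}/n')^j$. This is $O(m^{20}/n')$ if $j\le5$, and at most $n'2^{-3m/2}$ if $6\le j\le m$. For $m<j\le r$, we use $2rq/n'\le2^\lambda$ to obtain
\[
T_j\le n'2^r2^{-m^2/2}2^{\lambda r}\le2^{-\eta m^2/2+o(m^2)}.
\]
There are fewer than $m^2$ terms, so the claim follows.

By \eqref{derivative}, $\Phi'(p)\le(1+o(1))|\Omega|/r$ uniformly in this range. For $n'<n/m^4$ we use the trivial bound $\Phi'(p)\le|\Omega|$. Integrating up to $p=n/|\Omega|$ yields
\[
\Phi(p)\le\frac n{m^4}+\frac{2+o(1)}{(1-\eta)m^2}\int_0^n\log\frac{m^2q}{n'}\,dn'=\frac{1+o(1)}{1-\eta}\cdot\frac{2n}{m^2}\log\frac{m^2q}{n}.
\]
At this value of $p$, both $g(U_p)$ and $|U_p|$ have variance at most $n$. Adding or deleting $\big||U_p|-n\big|$ random elements turns $U_p$ into a uniformly random $n$-set. So whp $\chi(G)\le\Phi(p)+n^{2/3}$. As $\eta$ is arbitrary, this proves Theorem~\ref{allranges}. \qed

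\subsection{Proof of Theorem \ref{matching}}

Take $\Omega=V(H)$, and let $g(U)$ be the size of a largest matching in $H[U]$. Give every edge the weight $1/D$. Then $d(\{v\})\le1$ and $|f|\ge(1-\delta)|\Omega|/r$. For every edge $F$ we have $g(U\cup F)\ge g(U\setminus F)+1$, so Lemma~\ref{oneclass} gives
\[
|f|\le\Phi'(p)+\sqrt{2\Phi'(p)Q(p)}.
\]
It follows that
\[
\Phi'(p)\ge|f|\,(1-\xi(p)),\qquad\text{where }\xi(p)=\min\Big(1,\sqrt{2Q(p)/|f|}\Big).
\]
Both $U_{1/2}$ and its complement are uniformly random subsets of $\Omega$. Hence
\[
g(\Omega)\ge2\Phi(1/2)\ge|f|\Big(1-2\int_0^{1/2}\xi(p)\,dp\Big).
\]

It remains to bound the integral. Since $\sum_{|T|=j}d(T)^2\le(D_j/D)\binom rj|f|$, we have
\[
Q(p)/|f|\le\sum_{j=2}^r(\beta_j/p)^{j-1}.
\]
Let $\beta=\max_{j\ge4}\beta_j$. Summing the geometric series when $p\ge2\beta$, we find that for all $p$,
\[
\xi(p)\le\sqrt{2\beta_2/p}+\min\big(1,2\beta_3/p\big)+\min\big(1,3(\beta/p)^{3/2}\big).
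\]
The three terms integrate to $O(\sqrt{\beta_2})$, $O(\beta_3\log(2/\beta_3))$ and $O(\beta)$, respectively. \qed

\section{Outlook}

We have not found the leading constant in the window $n\sim\kappa m^22^m$ with $\kappa>0$ fixed. There, \eqref{lowerbound} gives $\chi(G)\ge(2^{-\sigma}-o(1))2^m$, where $\sigma2^\sigma\to1/(2\kappa)$. In this window the Lagrangians of a colouring cover a positive proportion of $V$. The true answer should therefore depend on how many large families of nearly disjoint Lagrangians there are.

The lower bound of Theorem~\ref{main} holds for all $n=o(m^22^m)$, but our matching upper bound needs $n\le2^{(1-\eps)m}$. It would be interesting to know how far this precision extends. One may also ask how few qubits suffice for the non-concentration of $\chi(\mathcal G(n,1/2))$, proved in \cite{Hec2}, to persist.

\appendix
\section{Appendix}

Since $\prod_{i\ge1}(1+2^{-i})<3$, fact (A) gives, for $0\le d\le m$,
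\begin{equation}\label{ratio}
2^{md-\binom d2}\le N_m/N_{m-d}\le3\cdot2^{md-\binom d2}.
\end{equation}

\subsubsection*{Proof of Fact (B).}
Let $d=\min(j,m)$. If $X_1,\dots,X_j$ are pairwise orthogonal, then they lie in at least $N_{m-d}$ Lagrangians. The expected number of Lagrangians containing them is $N_m(q+1)^{-j}$. By Markov's inequality and \eqref{ratio}, the probability is at most $3\cdot2^{md-\binom d2-mj}=3\cdot2^{-\varphi(j)}$. \qed

\subsubsection*{Proof of Fact (C).}
The space $L'$ has at most $4\cdot2^{d(m-d)}$ subspaces of dimension $d$. By (A) and \eqref{ratio}, $\Pb(\dim(L\cap L')\ge d)\le4\cdot2^{-d(d+1)/2}$. Hence
\[
\E_L|L\cap L'|^j\le4\sum_{d=0}^m2^{jd-d(d+1)/2}.
\]
The largest exponent is $\varphi(j)$, attained at $d=\min(j,m)$. At distance $i$ from this value of $d$, the exponent is smaller by at least $\binom i2$. So the sum is $O(2^{\varphi(j)})$. \qed

\subsubsection*{Proof of Fact (D).}
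If $z=|L\cap L'|$, then $y(L,L')=z-2+2(z-1)/(q-1)$, which lies in $[-1,z]$. By (A), a nonzero vector lies in $L$ with probability $1/(q+1)$, which gives $\E_Ly(L,L')=0$. Two distinct nonzero vectors both lie in $L$ with probability $2/((q+1)(q+2))$ if they are orthogonal, and never otherwise.

Now let $z=|L'\cap L''|$. A vector of $L'$ is orthogonal to all of $L''$ if it lies in $L''$, and to half of $L''$ otherwise. So $L'\times L''$ contains $(q^2+zq)/2$ orthogonal pairs. Of these, $2q-1$ involve the zero vector, and $z-1$ consist of two equal nonzero vectors. This leaves $(q-2)(q-2+z)/2$ pairs. Therefore
\begin{align*}
\E_L\big(1+y(L,L')\big)\big(1+y(L,L'')\big)&=\frac{q+1}{(q-1)^2}\left(z-1+\frac{(q-2)(q-2+z)}{q+2}\right)\\
&=1+\frac{2q}{q^2+q-2}\,y(L',L''),
\end{align*}
as required. \qed

\subsubsection*{Proof of Fact (E).}
By \eqref{defgamma} and \eqref{defsigma}, the right-hand side is the tangent line $\varphi(\gamma)+(x-\gamma)\varphi'(\gamma)$. Both claims follow, because $\varphi$ is convex and
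\begin{equation}\label{lipschitz}
|\varphi'(x)-\varphi'(x')|\le|x-x'|+1/2\qquad\text{for all }x,x'\ge1.
\end{equation}
\qed

\subsubsection*{Proof of Fact (F).}
Let $h(x)=\varphi(x)/(x-1)$, so that
\[
h(x)=\frac x2\quad\text{for }x\le m,\qquad h(x)=m-\frac{m(m-1)}{2(x-1)}\quad\text{for }x\ge m.
\]
This function is increasing, and \eqref{defgamma} reads $h(\gamma)=\log(n/\gamma)$. Hence $\gamma$ is unique, and $\gamma\le m$ if and only if $n\le m2^{m/2}$. As $\min(x,m)/2\le h(x)\le x$ and $m\to\infty$, both $\gamma$ and $n/\gamma$ tend to infinity. By \eqref{defsigma}, so does $\sigma\gamma$.

If $\gamma\le m$, then $\gamma=2\log(n/\gamma)\sim2\log n$. If $\gamma\ge m$, then $n/\gamma=q2^{-\sigma}$ and $\sigma\gamma\sim m^2/2$, so
\[
\sigma2^\sigma\sim\frac{m^2q}{2n}.
\]
For $n=o(m^2q)$ this gives $\sigma\sim\log(m^2q/n)$, and so $n/\gamma\sim(2n/m^2)\log(m^2q/n)$. For $n=\Theta(m^2q)$ it gives $\sigma=\Theta(1)$. For $n/(m^2q)\to\infty$ it gives $\sigma\to0$. \qed

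\subsubsection*{Proof of Fact (G).}
Clearly $q\ge n^{1/(1-\eps)}\ge n^{1+\eps}$. If $\gamma<m$, then $\gamma\sim2\log n$ and $\sigma\sim\log n$. If $\gamma\ge m$, then $\log n\le m\le2\log n$ and $\eps m\le\sigma=m-h(\gamma)\le m/2$, so $\gamma=\Theta(m)$ by \eqref{defsigma}. In both cases $\gamma$ and $\sigma$ are $\Theta(\log n)$.

We have $h'\le1$, so $h(\gamma+1)\le\log(n/\gamma)+1\le\log n$. This is (G1). On $(1,\gamma)$ we have $h'\ge\min(1/2,\sigma/(\gamma-1))=\Omega(1)$. Hence $h(\gamma+1-\sigma/2)\le\log n-\Omega(\log n)$, which is (G2). Finally, for $x\ge\gamma-1-\sigma/2$, convexity and \eqref{lipschitz} give
\[
\varphi'(x)\ge\varphi'(\gamma)-\sigma/2-2=\log n-\log\gamma+\sigma/2-2\ge\log n+\sigma/3,
\]
which is (G3). \qed

\end{document}
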